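\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dW}{d_{\mathcal{W}}}
\newcommand{\Reff}{R_{\mathrm{eff}}}
\newcommand{\eps}{\varepsilon}

\title{Chronological loop erasure of Markov processes on resistance spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

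\begin{document}
\maketitle

\begin{abstract}
We show that the loops of the Markov process on any compact resistance metric
space can be erased in chronological order. The loop erasures of its traces on
finite sets converge in probability as the sets become dense, so the limit is a
function of the path. If measured resistance spaces converge in the
Gromov--Hausdorff--Prohorov topology, then the processes and their loop erasures
converge jointly. Finitely many branches of the uniform spanning trees converge
as well. No volume or metric-entropy condition is required, and the processes
may jump. In particular, Brownian motion on the Sierpi\'nski gasket or carpet
determines its chronological loop erasure, and loop-erased random walk on
critical percolation clusters of the triangular lattice has a scaling limit,
which is a function of the $\mathrm{CLE}_6$ Brownian motion. The proof rests on
an exact formula for two branches of the last-exit tree of a Markov chain.
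\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

An invariance principle describes a random walk up to a small uniform error,
and many quantities of interest are not continuous under such errors. For
low-dimensional media, such as fractals and critical random graphs, the
invariance principle is due to Croydon \cite{Croydon}: if the resistance metrics
and the speed measures converge, then so do the processes. Noda \cite{Noda}
proved that the local times converge too, provided that the metric entropies
satisfy a uniform summability condition. Here we treat Lawler's chronological
loop erasure \cite{Lawler}. This operation depends on exact self-intersections
at every scale, and a microscopic change at an early time can decide whether a
macroscopic loop is erased later. There are thus two questions. Do the erased
walks converge? If they do, is their limit determined by the limiting process?

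In Euclidean space, convergence was proved in \cite{LSW} for dimension two and
in \cite{Kozma} for dimension three. The limits were coupled with Brownian
motion in \cite{Zhan,SS,BS}, and \cite{BS} proves joint convergence in the plane.
Joint convergence does not by itself answer the second question. On the
Sierpi\'nski gasket, the scaling limit was obtained in \cite{HM,STW}. Hattori
and Mizuno \cite{HM} erase larger loops first, which does not change the law.
The work closest to ours is that of Cao \cite{Cao}, who extended this idea to
resistance spaces by erasing loops at an increasing sequence of finite sets. He
deduced that the loop-erased traces of a diffusion converge \emph{in law} to a
simple path, and treated the Sierpi\'nski carpet graphs. The curve produced from
a given path by such a procedure depends on the sequence of sets. Already on a
finite graph it is in general not the chronological erasure of that path. We
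answer both questions for the chronological rule, on all compact resistance
spaces and under the hypothesis of Croydon's theorem alone.

\begin{dfn}[Resistance space]
A \emph{resistance space} is a triple $(F,R,\mu)$, where $R$ is a resistance
metric on $F$, the space $(F,R)$ is compact, and $\mu$ is a finite Borel measure
of full support. We write $(X,(P_x)_{x\in F})$ for the associated Hunt process
and $\sigma_A\coloneqq\inf\{t\ge0:X_t\in A\}$.
\end{dfn}

Apart from the root, these are the elements of the class $\mathbb F_c$ in
\cite{Noda}. A \emph{word} is a finite sequence of points, called its letters.
Words in a metric space $M$ are compared by the uniform distance modulo monotone
reparametrization, denoted by $\dW$. The completion $\W(M)$ contains the
unparametrized continuous curves (see Section \ref{sec:words}).

\begin{dfn}[Loop erasure]\label{dfn:LE}
Let $\xi=(\xi_0,\dots,\xi_n)$ be a word. Put $x_0\coloneqq\xi_0$. Given $x_j$,
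let $t_j$ be the last index with $\xi_{t_j}=x_j$; stop if $t_j=n$, and otherwise
put $x_{j+1}\coloneqq\xi_{t_j+1}$. The resulting word $(x_0,\dots,x_q)$ is the
\emph{loop erasure} $\LE(\xi)$. For a set $S$, we write $\LE_S(\xi)$ for the
loop erasure of the word formed by the letters of $\xi$ that lie in $S$.
\end{dfn}

This is the familiar last-exit description of erasing loops in the order in
which they are closed. Now fix distinct points $a,b\in F$ and start $X$ at $a$.
For a finite set $S\subseteq F$ containing $a$ and $b$, the successive distinct
points of $S$ visited during $[0,\sigma_b]$ form a word, the \emph{$S$-word} of
$X$. We denote its loop erasure by $\LE_S(X)$.

\begin{thm}\label{thm:existence}
Let $(F,R,\mu)$ be a resistance space and let $a\ne b$. There is a
$\W(F)$-valued measurable function $\LE(X)$ of the path
$(X_t)_{t\le\sigma_b}$ such that
\[
  \LE_{S_k}(X)\longrightarrow\LE(X)\quad\text{in $P_a$-probability}
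\]
for every sequence of finite sets $S_k\supseteq\{a,b\}$ converging to $F$ in the
Hausdorff metric. If $X$ has continuous paths, then $\LE(X)$ is almost surely a
simple arc from $a$ to $b$.
\end{thm}

When $F$ is finite, $\LE(X)$ is the usual loop-erased random walk. Our second
result concerns sequences of spaces. Its hypothesis is
Gromov--Hausdorff--Prohorov convergence with two marked points, written in terms
of a common embedding.

\begin{assum}\label{assum}
The resistance spaces $(F_n,R_n,\mu_n)$ and $(F,R,\mu)$ are isometrically
embedded in a compact metric space $(M,d)$ so that $F_n\to F$ in the Hausdorff
metric and $\mu_n\to\mu$ weakly. The points $a_n,b_n\in F_n$ converge to
distinct points $a,b\in F$.
\end{assum}

Let $X_n$ be the process on $F_n$ started at $a_n$, and let $\LE(X_n)$ be its
loop erasure up to the hitting time of $b_n$.

\begin{thm}\label{thm:convergence}
Under Assumption \ref{assum},
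\[
  \bigl(X_n,\LE(X_n)\bigr)\xrightarrow{\ \mathrm d\ }\bigl(X,\LE(X)\bigr)
  \quad\text{in } D(\mathbb R_+,M)\times\W(M).
\]
More precisely, in any coupling in which $X_n\to X$ almost surely, we have
$\LE(X_n)\to\LE(X)$ in probability.
\end{thm}

The uniform spanning tree of a finite network is chosen with probability
proportional to the product of its conductances.

\begin{thm}\label{thm:ust}
Suppose that Assumption \ref{assum} holds and that every $F_n$ is finite. Let
$a_n^i\in F_n$ converge to $a^i$ for $1\le i\le k$, where $a^1,\dots,a^k,b$ are
distinct. Then the paths from $a_n^1,\dots,a_n^k$ to $b_n$ in the uniform
spanning tree of $F_n$ converge jointly in distribution in $\W(M)^k$. The limit
law depends only on $(F,R)$ and the marked points. Its $i$-th marginal is the
law of $\LE(X)$ under $P_{a^i}$.
\end{thm}

All three theorems come from one inequality. Let $Y$ be the walk from $a$ to $b$
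on any finite network, and let $S$ be a set of vertices containing $a$, $b$ and
$w$. Theorem \ref{thm:key} states that
\[
  E_a\bigl|\Reff(w,\LE(Y))-\Reff(w,\LE_S(Y))\bigr|
  \le 6\sqrt{R(a,b)\,E_a[\varpi_S(Y)]}.
\]
Here $\Reff(w,K)$ is the effective resistance between $w$ and the set $K$, and
$\varpi_S(Y)$ measures how far the walk strays from its visits to $S$. The size
of the network does not appear. To prove this, we pass from one erasure to the
other one vertex at a time. Each step may set off a cascade of later changes.
Proposition \ref{prop:two} gives the exact law of the outcome of the cascade,
and its form allows the errors to be summed by telescoping.

\begin{rem}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The theorems hold even when the local times of $X$ are discontinuous. If
the metric-entropy condition of \cite{Noda} does hold, then the last sentence of
Theorem \ref{thm:convergence} and the Skorohod representation theorem show that
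processes, local times and loop erasures converge jointly.
\item Lemma \ref{lem:cao} is a form of Cao's identity \cite{Cao}, and Lemma
\ref{lem:miss} adapts Schramm's argument against quasi-loops \cite{Schramm}.
Interpolation between loop-erased walks, through hybrid graphs, was used by
Kozma \cite{Kozma}. The weight in Proposition \ref{prop:two} is the one in
Wilson's algorithm \cite{Wilson} times a hitting probability. We have not found
that formula in the literature.
\item The space $\W(M)$ retains the order of the points but not the number of
steps, and we prove nothing about the natural parametrization. Theorem
\ref{thm:existence} identifies the limit of all finite approximations; it does
not classify the erasures allowed by a purely continuum definition. Brownian
motion in $\mathbb R^d$, $d\ge2$, does not hit points and is not covered.
\end{enumerate}
\end{rem}

The following applications are described in Section \ref{sec:examples}.
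\begin{itemize}
\item \emph{Sierpi\'nski gaskets and carpets.} Brownian motion has a
chronological loop erasure, which is a simple arc determined by the path.
\item \emph{Planar critical percolation.} Loop-erased random walk on critical
clusters has been studied numerically \cite{DR}. Using the convergence of
resistances proved in \cite{DMMY}, we show that it has a scaling limit on the
triangular lattice, jointly with the walk.
\end{itemize}

Section \ref{sec:prelim} collects notation and facts on resistance spaces.
Section \ref{sec:finite} proves the inequality above, and Section
\ref{sec:uniform} turns it into an estimate for $\dW$. Theorem
\ref{thm:existence} is proved in Section \ref{sec:proof1}, and the other two
theorems in Section \ref{sec:proof2}.

\section{Words and resistance spaces}\label{sec:prelim}

\subsection{The space $\W(M)$}\label{sec:words}

A \emph{matching} of words $(x_0,\dots,x_q)$ and $(y_0,\dots,y_{q'})$ is a
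sequence of index pairs leading from $(0,0)$ to $(q,q')$, in which each
coordinate increases by $0$ or $1$ at each step. The distance $\dW$ between the
words is the minimum, over matchings, of the largest distance $d(x_j,y_i)$
between matched letters. This is the discrete Fr\'echet distance. It is a metric
once immediate repetitions of letters are ignored. For compact $M$, its
completion $\W(M)$ is a Polish space. A continuous curve defines an element of
$\W(M)$, the limit of its samplings along partitions of vanishing mesh. On
curves, $\dW$ is the uniform distance modulo increasing reparametrization.

We also use a word to denote the set of its letters. We write $\xi\xi'$ for
concatenation and $K\cup x$ for $K\cup\{x\}$.

\subsection{Resistance metrics and their processes}

Let $(F,R,\mu)$ be a resistance space. We use the following known results.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:trace} Each finite $V\subseteq F$ carries a unique connected
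network without self-loops whose effective resistance is $R|_{V\times V}$. Its
conductances depend continuously on these resistances. The successive distinct
points of $V$ visited by $X$ form the discrete-time random walk on this network.
See \cite[Chapter 2]{Kigami01}, \cite[Chapters 8 and 9]{Kigami12} and
\cite[Theorem 6.2.1]{FOT}.
\item\label{R:commute} $E_x[\sigma_y]\le R(x,y)\mu(F)$ for all $x,y\in F$
\cite[Lemma 2.4]{Croydon}.
\item\label{R:croydon} Under Assumption \ref{assum}, $X_n$ converges to $X$ in
distribution in $D(\mathbb R_+,M)$ with the $J_1$ topology
\cite[Theorems 1.2 and 7.1]{Croydon}.
\end{enumerate}
Applying \ref{R:trace} to three points gives, for $y\ne z$,
\begin{equation}\label{eq:three}
  P_x(\sigma_z<\sigma_y)=\frac{R(x,y)+R(y,z)-R(x,z)}{2R(y,z)}
  \le\frac{R(x,y)}{R(y,z)}.
\end{equation}

A \emph{gauge} is a pair $(D,N)$, where $D>0$ and
$N\colon(0,\infty)\to[1,\infty)$. A metric space is \emph{controlled} by $(D,N)$
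if its diameter is at most $D$ and every subset with pairwise distances greater
than $r$ has at most $N(r)$ points. Subspaces are then controlled as well, and
each of them has an $r$-covering by at most $N(r)$ of its own points. No growth
rate is imposed on $N$, so a gauge expresses only compactness. In particular,
one gauge controls all the spaces in Assumption \ref{assum}. We put
\[
  \kappa(\delta)\coloneqq 4N(\delta/4)/\delta.
\]
The next estimate is standard.

\begin{lem}\label{lem:escape}
Let $F$ be controlled by $(D,N)$, and let $K$ be a closed set whose points are
all at distance at least $\delta$ from $x$. Then
$P_x(\sigma_K<\sigma_y)\le\kappa(\delta)R(x,y)$ for every $y$. If $F$ is finite,
then also $\Reff(x,K)\ge1/\kappa(\delta)$.
\end{lem}

\begin{proof}
We may assume $R(x,y)\le\delta/2$, as otherwise the bound exceeds $1$. Take a
$\delta/4$-covering $(z_i)$ of $K$ by at most $N(\delta/4)$ points of $K$. Then
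$R(y,z_i)\ge\delta/2$. By \eqref{eq:three}, from any point of $K$ the process
hits the nearest $z_i$ before $y$ with probability at least $1/2$. Hence
\[
  P_x(\sigma_K<\sigma_y)\le2\sum_iP_x(\sigma_{z_i}<\sigma_y)
  \le\kappa(\delta)R(x,y).
\]
On a finite network, the same argument with the return time to $x$ in place of
$\sigma_y$ gives $\Reff(x,K)^{-1}\le2\sum_iR(x,z_i)^{-1}\le\kappa(\delta)$.
\end{proof}

\section{Loop erasure on finite networks}\label{sec:finite}

Throughout this section, $V$ is a finite connected network with conductances
$c(x,y)$, and $a\ne b$ and $w$ are fixed vertices. Put $c(x)=\sum_yc(x,y)$ and
$p(x,y)=c(x,y)/c(x)$. For a word or an oriented tree, $p(\cdot)$ denotes the
product of the transition probabilities along its edges. Let $Y^K$ be the
discrete-time walk stopped on hitting $K\cup b$, regarded as a word, and let
$Y=Y^\emptyset$. Define
\[
  G_K(x,y)\coloneqq E_x\bigl[\#\{t<\sigma_{K\cup b}:Y_t=y\}\bigr],\qquad
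  g_K(x,y)\coloneqq\frac{G_K(x,y)}{c(y)},\qquad
  h_K(y,x)\coloneqq P_y(\sigma_x<\sigma_{K\cup b}).
\]
These vanish if an argument lies in $K\cup b$, and they decrease as $K$ grows.
The function $g_K$ is symmetric, $g_K(y,x)=h_K(y,x)g_K(x,x)$, and
$g_K(x,y)\le R(x,z)$ for all $z\in K\cup b$. We measure the size of a set by the
decreasing function
\[
  \Phi(K)\coloneqq g_K(w,w)=\Reff(w,K\cup b).
\]
The strong Markov property gives
\begin{equation}\label{eq:add}
  \Phi(K)-\Phi(K\cup x)=h_K(w,x)\,g_K(x,w)=h_K(w,x)^2g_K(x,x).
\end{equation}
Let $\Delta(K)$ be the determinant of $I-p$ restricted to
$V\setminus(K\cup b)$, and put $\Lambda_K(B)\coloneqq\Delta(K\cup B)/\Delta(K)$.
By the definition and Cramer's rule,
\begin{equation}\label{eq:product}
  \Lambda_K(B\cup B')=\Lambda_K(B)\Lambda_{K\cup B}(B'),\qquad
  \Lambda_K(\{x\})=G_K(x,x)\quad(x\notin K\cup b).
\end{equation}

\subsection{Partial erasure}

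A \emph{loop at $x$} is a word that begins and ends with $x$; the one-letter
word is allowed. A word is \emph{$S$-simple} if no point of $S$ occurs in it
twice. Let $\LE_S(\xi)=(y_0,y_1,\dots)$. Let $t_i$ be the last index at which
$\xi$ equals $y_i$, and let $s_i$ be the first index after $t_{i-1}$ at which
$\xi$ lies in $S$, where $t_{-1}=-1$. The \emph{partial erasure} $\PE_S(\xi)$ is
obtained by replacing each loop $(\xi_{s_i},\dots,\xi_{t_i})$ by the single
letter $y_i$. It is $S$-simple, and its letters in $S$ form $\LE_S(\xi)$. Note
that $\PE_V=\LE$.

The following formulas are classical for $S=V$; see \cite[Chapter 9]{LL}.

\begin{lem}\label{lem:weights}
Let $K,S\subseteq V$.
\begin{enumerate}[label=(\roman*)]
\item Let $\omega$ be an $S$-simple word from $z$ that ends at its first letter
in $K\cup b$. Write $y_0,y_1,\dots$ for its letters in $S\setminus(K\cup b)$ and
put $K_i=K\cup\{y_0,\dots,y_{i-1}\}$. Then
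\[
  P_z(\PE_S(Y^K)=\omega)=p(\omega)\Lambda_K(\omega\cap S).
\]
Given this event, the erased loops are independent. The one at $y_i$ is chosen
among the loops at $y_i$ avoiding $K_i\cup b$, with probability proportional to
$p$.
\item If $x\notin K\cup b$, then
$G_K(x,x)=\sum_\ell p(\ell)\Lambda_K(\ell\cap S)$, where $\ell$ ranges over the
$S$-simple loops at $x$ avoiding $K\cup b$.
\item If $w\in S$ and $f$ is a function of the last letter of $Y^K$, then
\[
  E_z\bigl[\bigl(\Phi(K)-\Phi(K\cup\LE_S(Y^K))\bigr)f\bigr]=g_K(z,w)E_w[f].
\]
\end{enumerate}
\end{lem}

\begin{proof}
The stopped paths with partial erasure $\omega$ are obtained, each exactly once,
by replacing every $y_i$ with a loop at $y_i$ that avoids $K_i\cup b$. These
loops have total weight $G_{K_i}(y_i,y_i)$, so \eqref{eq:product} gives (i).
Grouping the loops at $x$ by their partial erasures gives (ii) in the same way.

For (iii), let $L$ be the number of visits to $w$ before $\sigma_{K\cup b}$,
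divided by $c(w)$. Since $w\in S$, all these visits belong to the loops in (i).
The mean contribution of the loop at $y_i$ is
\[
  \frac{G_{K_i}(y_i,w)G_{K_i}(w,y_i)}{c(w)G_{K_i}(y_i,y_i)}
  =\Phi(K_i)-\Phi(K_i\cup y_i),
\]
by \eqref{eq:add}. Summing over $i$ shows that the left-hand side in (iii) is
$E_z[Lf]$. The Markov property at the visits to $w$ gives
$E_z[Lf]=g_K(z,w)E_w[f]$.
\end{proof}

If $\LE(\xi)=(x_0,\dots,x_q)$ and $0\le j\le q$, put
$A_j(\xi)\coloneqq(x_0,\dots,x_{j-1})$. Let $\xi^{(j)}$ be the part of $\xi$
strictly after its last visit to $x_{j-1}$, with $\xi^{(0)}=\xi$. It begins with
$x_j$ and avoids $A_j(\xi)$. Both objects are undefined for $j>q$.

\begin{lem}\label{lem:cao}
Let $\Omega=\PE_S(Y)$. For each $j\ge0$, the pairs
\[
  \bigl(A_j(Y),\PE_S(Y^{(j)})\bigr)\qquad\text{and}\qquad
  \bigl(A_j(\Omega),\Omega^{(j)}\bigr)
\]
have the same sub-probability distribution under $P_a$.
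\end{lem}

\begin{proof}
Let $A$ be a word of $j$ distinct letters in $V\setminus\{b\}$. Let $\omega$ be
an $S$-simple word that avoids $A$ and ends at its first visit to $b$, such that
$A\omega$ begins with $a$. We claim that both pairs take the value $(A,\omega)$
with probability
\begin{equation}\label{eq:mass}
  p(A\omega)\,\Lambda_\emptyset\bigl(A\cup(\omega\cap S)\bigr).
\end{equation}
For the first pair, the loops erased along $A$ contribute
$\Lambda_\emptyset(A)$, and Lemma \ref{lem:weights}(i) with $K=A$ applies to the
rest of the walk.

For the second pair we use induction, the case $j=0$ being Lemma
\ref{lem:weights}(i). The pair equals $(Ax,\omega)$ at stage $j+1$ if and only
if it equals $(A,\ell\omega)$ at stage $j$, where $\ell$ is an $S$-simple loop at
$x$ avoiding $b$ and $K\coloneqq A\cup(\omega\cap S)$. By \eqref{eq:product} and
Lemma \ref{lem:weights}(ii), the total probability is
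\[
  p(Ax\omega)\Lambda_\emptyset(K)\sum_\ell p(\ell)\Lambda_K(\ell\cap S)
  =p(Ax\omega)\Lambda_\emptyset(K)G_K(x,x)
  =p(Ax\omega)\Lambda_\emptyset(K\cup x).
\]
This is \eqref{eq:mass} at stage $j+1$.
\end{proof}

\subsection{Two branches of the last-exit tree}

From each vertex other than $b$ visited by $Y$, draw an arrow along the step by
which $Y$ leaves it for the last time. Following these arrows from a visited
vertex $x$ gives a simple path $\Br(x)$ to $b$. It is the loop erasure of the
part of $Y$ that starts at any visit to $x$. In particular,
$\Br(Y_0)=\LE(Y)$.

\begin{prop}\label{prop:two}
Let $K\subseteq V\setminus\{b\}$ and $x\ne b$. Let $\tau$ be a tree disjoint
from $K$ and oriented towards $b$, which is the union of a path from $z$ to $b$
and a path from $x$ to $b$. Let $m$ be the first common vertex of these paths.
Then
\begin{equation}\label{eq:two}
  P_z\bigl(Y\cap K=\emptyset,\ x\in Y,\ \Br(z)\cup\Br(x)=\tau\bigr)
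  =p(\tau)\Lambda_K(\tau)\,h_K(m,x).
\end{equation}
\end{prop}

\begin{proof}
We use induction on the number of vertices of $\tau$, for all $K$, $z$ and $x$
at once.

If $m=x$, the event is $\{\LE(Y^K)=\tau\}$ and $h_K(m,x)=1$, so
\eqref{eq:two} is Lemma \ref{lem:weights}(i). If $m=z$, the event says that the
walk reaches $x$ before $K\cup b$ and that the rest of $Y^K$ has loop erasure
$\tau$. Then \eqref{eq:two} follows from the strong Markov property.

Otherwise $z$ and $x$ are distinct leaves of $\tau$. Let $z'$ and $x'$ be their
successors. Suppose first that the last visit to $z$ precedes the last visit to
$x$. The walk then consists of a loop at $z$ avoiding $K\cup b$, the step to
$z'$, and a path from $z'$ that avoids $K\cup z$, visits $x$, and has
$\Br(z')\cup\Br(x)=\tau\setminus z$. Conversely, every such concatenation
belongs to the event. By the induction hypothesis and \eqref{eq:product}, these
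paths have total weight
\[
  G_K(z,z)\,p(z,z')\,p(\tau\setminus z)\Lambda_{K\cup z}(\tau\setminus z)\,
  h_{K\cup z}(m,x)=p(\tau)\Lambda_K(\tau)\,h_{K\cup z}(m,x).
\]
Suppose instead that the last visit to $x$ comes first. The walk then consists
of a path from $z$ to $x$ avoiding $K\cup b$, the step to $x'$, and a path from
$x'$ that avoids $K\cup x$, visits $z$, and has
$\Br(x')\cup\Br(z)=\tau\setminus x$. Since $G_K(z,x)=h_K(z,x)G_K(x,x)$, these
paths have total weight
\[
  p(\tau)\Lambda_K(\tau)\,h_{K\cup x}(m,z)\,h_K(z,x).
\]
Finally, $h_{K\cup z}(m,x)+h_{K\cup x}(m,z)h_K(z,x)=h_K(m,x)$, as one sees by
asking whether a walk from $m$ meets $z$ on its way to $x$.
\end{proof}

Suppose that $x$ is not on the path $\eta$ from $z$. Write
$\tau=\eta\cup\beta$, where $\beta$ leads from $x$ to $m\in\eta$. Dividing
\eqref{eq:two} by $p(\eta)\Lambda_K(\eta)$ and using Lemma \ref{lem:weights}(i),
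we obtain
\begin{equation}\label{eq:conditional}
  P_z\bigl(x\in Y,\ \Br(x)\text{ begins with }\beta\bigm|\LE(Y^K)=\eta\bigr)
  =P_x\bigl(\LE(Y^{K\cup\eta})=\beta\bigr)\,h_K(m,x).
\end{equation}

\subsection{Comparison of the two erasures}

We first bound the effect on $\LE_S$ of erasing one loop at a vertex that need
not belong to $S$.

\begin{lem}\label{lem:step}
Let $b,w\in S$, $K\subseteq V\setminus\{b\}$ and $x\notin K\cup b$. Let
$\widetilde E$ denote expectation for $Y$ started at $x$ and conditioned to
avoid $K$, an event assumed to have positive probability. Put $\eta=\LE_S(Y)$,
$\eta'=\LE_S(Y^{(1)})$ and $\Gamma=K\cup\eta$. Then
\[
  \widetilde E\bigl[\Phi(\Gamma)-\Phi(\Gamma\cup x\cup\eta')\bigr]
  \le2h_K(w,x)\,\widetilde E\bigl[g_\Gamma(x,w)\bigr].
\]
\end{lem}

\begin{proof}
If $x\in S$, then $\eta=x\eta'$ and the left-hand side vanishes. Assume
$x\notin S$. Passing to the trace on $S\cup K\cup x$ changes neither $\eta$ and
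$\eta'$ nor the values of $g$ and $h$ that occur. We may therefore assume
$V=S\cup K\cup x$.

Condition on $\PE_S(Y)$. Write this word as $\ell\eta^*$, where $\ell$ ends at
its last letter equal to $x$. Then $\eta^*$ is a simple path in $S$ from some
vertex $z$ to $b$. With $K^*\coloneqq K\cup(\ell\cap S)$ we have
$\Gamma=K^*\cup\eta^*$. Let $Y^*$ be the final part of $Y$, formed by $\eta^*$
and the loops erased along it. By Lemma \ref{lem:weights}(i), $Y^*$ has the law
of $Y^{K^*}$ started at $z$ and conditioned to have loop erasure $\eta^*$.

If $Y^*$ does not visit $x$, then $\eta'=\eta^*$. By \eqref{eq:add}, this case
contributes at most
\[
  \Phi(\Gamma)-\Phi(\Gamma\cup x)=h_\Gamma(w,x)g_\Gamma(x,w)
  \le h_K(w,x)g_\Gamma(x,w).
\]
If $Y^*$ visits $x$, then $x\eta'=\Br(x)$. This branch consists of a path
$\beta$ from $x$ to a vertex $m$ of $\eta^*$, followed by a part of $\eta^*$. By
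\eqref{eq:conditional} and Lemma \ref{lem:weights}(iii), this case contributes
\[
  \sum_\beta P_x\bigl(\LE(Y^\Gamma)=\beta\bigr)\,h_{K^*}(m,x)
  \bigl(\Phi(\Gamma)-\Phi(\Gamma\cup\beta)\bigr)
  =g_\Gamma(x,w)\,E_w\bigl[h_{K^*}(Y_{\sigma_\Gamma},x)\bigr].
\]
Paths $\beta$ ending in $K^*$ may be included in the sum because $h_{K^*}$
vanishes there. The last expectation is the probability that a walk from $w$
visits $x$ after $\sigma_\Gamma$ and before $\sigma_{K^*\cup b}$. It is at most
$h_K(w,x)$.
\end{proof}

For a word $\xi$ that begins and ends in $S$, define
\[
  \varpi_S(\xi)\coloneqq\max_s\ \min_{t:\,\xi_t\in S}\
  \diam\{\xi_u: s\wedge t\le u\le s\vee t\},
\]
where the diameter refers to $R$. We allow $t$ on either side of $s$ so that
long jumps do not make this quantity large. It is a maximum over the pieces of
$\xi$ between consecutive visits to $S$. Since $\PE_S(\xi)$ is made of some of
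these pieces,
\begin{equation}\label{eq:modulus}
  \varpi_S(\PE_S(\xi))\le\varpi_S(\xi).
\end{equation}

\begin{lem}\label{lem:sum}
Let $a,b\in S$, and let $\omega$ be a word from $a$ that ends at its first visit
to $b$. Write $\LE(\omega)=(x_0,\dots,x_q)$ and
$\Gamma_j=A_j(\omega)\cup(\omega^{(j)}\cap S)$. Then
\[
  \sum_{j<q}\bigl(\Phi(\Gamma_j)-\Phi(\Gamma_j\cup x_j)\bigr)
  \le2\varpi_S(\omega).
\]
\end{lem}

\begin{proof}
We may assume $w\ne b$. Put $r=\varpi_S(\omega)$. Let $s_j$ be the index at
which $\omega^{(j)}$ starts, and let $t_j=s_{j+1}-1$ be the last visit to $x_j$.
We claim that for each $i<q$ there are $k(i)\le i$ and
$y(i)\in\omega^{(k(i))}\cap S$ with
\[
  R(x_i,x_{k(i)})\le r,\qquad R(x_i,y(i))\le r.
\]
Choose $t$ with $\omega_t\in S$ such that the part of $\omega$ between $t$ and
$s_i$ has diameter at most $r$, and put $y(i)=\omega_t$. If $t\ge s_i$, take
$k(i)=i$. Otherwise take the index $k(i)=k<i$ with $s_k\le t\le t_k$. Then $t_k$
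lies between $t$ and $s_i$, and the claim follows.

Give each loop $\ell$ at $w$ avoiding $b$ the mass $\nu(\ell)=p(\ell)/c(w)$.
Then $\Phi(K)$ is the mass of the loops avoiding $K$. The $j$-th term of the sum
is $\nu(E_j)$, where $E_j$ is the set of loops that visit $x_j$ and avoid
$\Gamma_j$. These sets are disjoint.

Let $\ell\in E_j$, and let $x_i$ be the first letter of $\ell$ that lies in
$\LE(\omega)$. If $\ell$ visits $x_{k(i)}$, then $k(i)\ge j$, so
$y(i)\in\Gamma_j$ and $\ell$ avoids $y(i)$. Thus $\ell$ avoids at least one of
$x_{k(i)}$ and $y(i)$. Splitting $\ell$ at its first visit to $\LE(\omega)$
gives
\[
  \sum_{j<q}\nu(E_j)\le\sum_{i<q}P_w\bigl(Y_{\sigma_{\LE(\omega)}}=x_i\bigr)
  \bigl(g_{\{x_{k(i)}\}}(x_i,w)+g_{\{y(i)\}}(x_i,w)\bigr)\le2r.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:key}
If $a,b,w\in S\subseteq V$, then
\[
  E_a\bigl|\Reff(w,\LE(Y))-\Reff(w,\LE_S(Y))\bigr|
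  \le6\sqrt{R(a,b)\,E_a[\varpi_S(Y)]}.
\]
\end{thm}

\begin{proof}
Write $\LE(Y)=(x_0,\dots,x_q)$ and $A_j=A_j(Y)$. The sets
\[
  \Gamma_j\coloneqq A_j\cup\LE_S(Y^{(j)}),\qquad 0\le j\le q,
\]
lead from $\Gamma_0=\LE_S(Y)$ to $\Gamma_q=\LE(Y)$. Lemma
\ref{lem:weights}(iii), applied to $S$ and to $V$, gives
\begin{equation}\label{eq:means}
  E_a[\Phi(\Gamma_0)]=E_a[\Phi(\Gamma_q)]=\Phi(\emptyset)-g_\emptyset(a,w).
\end{equation}
Hence $E_a|\Phi(\Gamma_0)-\Phi(\Gamma_q)|$ is twice the mean of the positive
part. Since $\Phi$ is decreasing,
\[
  \bigl(\Phi(\Gamma_0)-\Phi(\Gamma_q)\bigr)_+
  \le\sum_{j<q}\bigl(\Phi(\Gamma_j)-\Phi(\Gamma_j\cup\Gamma_{j+1})\bigr).
\]
Given $x_0,\dots,x_j$ with $x_j\ne b$, the path $Y^{(j)}$ is the walk from $x_j$
conditioned to avoid $A_j$. Lemma \ref{lem:step} therefore yields
\begin{equation}\label{eq:influence}
  E_a|\Phi(\Gamma_0)-\Phi(\Gamma_q)|
  \le4E_a\Bigl[\sum_{j<q}h_{A_j}(w,x_j)\,g_{\Gamma_j}(x_j,w)\Bigr].
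\end{equation}

Put $U_j=\Phi(A_j)-\Phi(A_{j+1})$ and
$U_j'=\Phi(\Gamma_j)-\Phi(\Gamma_j\cup x_j)$. By \eqref{eq:add} and
$g_{\Gamma_j}\le g_{A_j}$,
\[
  h_{A_j}(w,x_j)\,g_{\Gamma_j}(x_j,w)
  =h_{A_j}(w,x_j)\,h_{\Gamma_j}(w,x_j)\,g_{\Gamma_j}(x_j,x_j)
  \le\sqrt{U_jU_j'}.
\]
The $U_j$ telescope, so $E_a[\sum_{j<q}U_j]=g_\emptyset(a,w)\le R(a,b)$ by
\eqref{eq:means}. The variable $U_j'1_{\{j<q\}}$ is a function of the pair
$(A_j,\PE_S(Y^{(j)}))$. By Lemma \ref{lem:cao}, its mean equals that of the
$j$-th term in Lemma \ref{lem:sum} for $\omega=\PE_S(Y)$. That lemma and
\eqref{eq:modulus} give $E_a[\sum_{j<q}U_j']\le2E_a[\varpi_S(Y)]$. Apply the
Cauchy--Schwarz inequality in \eqref{eq:influence} and note that
$4\sqrt2\le6$.
\end{proof}

\section{Uniform approximation of loop erasures}\label{sec:uniform}

We keep the notation of Section \ref{sec:finite}, and assume in addition that
$V$ is controlled by a gauge $(D,N)$. Our aim is the following estimate.

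\begin{thm}\label{thm:uniform}
For every $\delta>0$ there is $\eps>0$, depending only on $\delta$ and the
gauge, such that every $\eps$-covering $S$ of $V$ containing $a$ and $b$
satisfies
\[
  P_a\bigl(\dW(\LE(Y),\LE_S(Y))>\delta\bigr)\le\delta.
\]
\end{thm}

\subsection{Hausdorff distance}

For $\delta>0$, the \emph{$\delta$-crossing times} are $\tau_0=0$ and
$\tau_{i+1}=\inf\{t\in(\tau_i,\sigma_b]:R(Y_t,Y_{\tau_i})\ge\delta\}$. Let
$J_\delta$ be the number of them that are finite.

\begin{lem}\label{lem:crossings}
$E_a[J_\delta]\le1+16D^2N(\delta/8)/\delta^2$.
\end{lem}

\begin{proof}
The function $g(z,y)\coloneqq g_\emptyset(z,y)=\frac12(R(z,b)+R(y,b)-R(z,y))$ is
$1$-Lipschitz in each variable, and
\[
  R(z,z')=\bigl(g(z,z)-g(z',z)\bigr)+\bigl(g(z',z')-g(z,z')\bigr).
\]
Fix a $\delta/8$-covering $W$ with at most $N(\delta/8)$ points. If
$R(z,z')\ge\delta$, then one of the two brackets is at least $\delta/2$. So
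$|g(z,y)-g(z',y)|\ge\delta/4$ for some $y\in W$. For each $y$, the sequence
$Z_i=D-g(Y_{\tau_i\wedge\sigma_b},y)$ is a submartingale with values in $[0,D]$.
Hence
$\sum_iE_a[(Z_{i+1}-Z_i)^2]\le\sum_iE_a[Z_{i+1}^2-Z_i^2]\le D^2$. Summing over
$y\in W$ gives the result.
\end{proof}

\begin{lem}\label{lem:hausdorff}
Fix $\delta>0$, and let $S\supseteq\{a,b\}$ be an $\eps$-covering of $V$. The
probability that $\LE(Y)$ and $\LE_S(Y)$ are at Hausdorff distance greater than
$\delta$ tends to $0$ as $\eps\to0$, uniformly for the given gauge.
\end{lem}

\begin{proof}
Consider the $r$-crossing times. By Lemma \ref{lem:escape}, given the past up to
a finite $\tau_i$, the probability that $[\tau_i,\tau_{i+1})$ contains no visit
to $S$ is at most $\kappa(r)\eps$. (The last interval contains the visit to
$b$.) If every interval contains such a visit, then $\varpi_S(Y)\le2r$. Thus
\[
  E_a[\varpi_S(Y)]\le2r+D\kappa(r)\eps\,E_a[J_r].
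\]
By Lemma \ref{lem:crossings}, $E_a[\varpi_S(Y)]$ tends to $0$ uniformly as
$\eps\to0$.

Put $\theta=\min\{\delta/4,1/(4\kappa(\delta/2))\}$ and assume $\eps\le\theta$.
Choose a $\theta$-covering $W\subseteq S$ of $S$ with at most $N(\theta)$
points. Suppose that a point of a set $K$ is at distance greater than $\delta$
from a set $K'$. Some $w\in W$ lies within $2\theta$ of that point. Then
$\Reff(w,K)\le2\theta$, while $\Reff(w,K')\ge1/\kappa(\delta/2)\ge4\theta$ by
Lemma \ref{lem:escape}. By Theorem \ref{thm:key} and Markov's inequality, the
probability in question is at most
$3N(\theta)\theta^{-1}(D\,E_a[\varpi_S(Y)])^{1/2}$.
\end{proof}

\subsection{Order of the points}

Let $\{a,b\}\subseteq S\subseteq V$, where $S=V$ is allowed. Write
$\LE_S(Y)=(y_j)$, and let $t_j$ be the time of the last visit to $y_j$. We say
that $\LE_S(Y)$ has an \emph{$(\eps,\delta)$-near miss} if there are $j<l$ and
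$t\in[t_l,\sigma_b]$ such that
\[
  R(y_j,y_l)\ge\delta,\qquad R(Y_t,y_j)\le\eps.
\]

\begin{lem}\label{lem:miss}
For fixed $\delta>0$, the probability of an $(\eps,\delta)$-near miss tends to
$0$ as $\eps\to0$, uniformly in $S$ and uniformly for the given gauge.
\end{lem}

\begin{proof}
Let $\eps,r\le\delta/4$. Consider first a near miss with $R(y_j,b)<r$. After the
walk first comes within $r$ of $b$, it must move a distance at least $\delta/2$
before hitting $b$. By Lemma \ref{lem:escape}, this has probability at most
$\kappa(\delta/2)r$.

For the other near misses we use the $\delta/4$-crossing times and put
$I_i=[\tau_i,\tau_{i+1})$. For $k<i$ with $\tau_i<\infty$, let $Q_{k,i}$ be the
set of letters $z$ of $\LE_S(Y_0,\dots,Y_{\tau_i})$ such that $R(z,b)\ge r$ and
the last visit to $z$ up to time $\tau_i$ lies in $I_k$. This set is known at
time $\tau_i$. At the first time in $[\tau_i,\sigma_b]$ at which $Y$ is within
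$\eps$ of $Q_{k,i}$, if there is one, choose a nearest point $z\in Q_{k,i}$. Say
that $(k,i)$ \emph{fails} if the walk then reaches $b$ before $z$. By
\eqref{eq:three}, each pair fails with probability at most $\eps/r$.

Take a near miss with $R(y_j,b)\ge r$, and let $t_j\in I_k$ and $t\in I_i$.
Points visited during the same interval are at distance less than $\delta/2$, so
$t_l$ lies in an interval strictly between $I_k$ and $I_i$. In particular,
$t_l<\tau_i$. Therefore $\LE_S(Y_0,\dots,Y_{\tau_i})$ begins with
$y_0,\dots,y_l$, and these letters have the same last visits as in the whole
path. It follows that $y_j\in Q_{k,i}\subseteq\{y_0,\dots,y_{l-1}\}$. None of
these points is visited after $t_l$, so $(k,i)$ fails.

For every integer $n\ge1$, the probability of a near miss is thus at most
\[
  \kappa(\delta/2)r+n^{-1}E_a[J_{\delta/4}]+n^2\eps/r.
\]
Choose $r$ small and $n$ large, and then $\eps$ small.
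\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $\delta_2=\delta/3$. By Lemmas \ref{lem:miss} and \ref{lem:hausdorff}, we
can choose successively $\delta_1\le\delta_2$, $\delta_0\le\delta_1$ and $\eps$
so that the following holds with probability at least $1-\delta$. Neither of the
words $\LE(Y)=(x_0,\dots,x_q)$ and $\LE_S(Y)=(y_0,\dots,y_{q'})$ has a
$(3\delta_1,\delta_2)$-near miss or a $(\delta_0,\delta_1)$-near miss, and their
Hausdorff distance is at most $\delta_0$. We work on this event.

Every index of either word occurs in the relation
$C=\{(j,i):R(x_j,y_i)\le\delta_0\}$. We claim that
\begin{equation}\label{eq:order}
  (j,i),(j',i')\in C,\quad j\le j',\quad i'\le i
  \quad\Longrightarrow\quad
  \diam\{x_j,\dots,x_{j'}\}\vee\diam\{y_{i'},\dots,y_i\}\le2\delta_2.
\end{equation}
By symmetry, we may suppose that the last visit to $x_{j'}$ is not later than
the last visit to $y_i$. At the latter time the walk is within $\delta_0$ of
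$x_j$. Hence $x_j,\dots,x_{j'}$ all lie within $\delta_1$ of $x_j$. This gives
$R(y_{i'},y_i)\le3\delta_1$, so $y_{i'},\dots,y_i$ all lie within $\delta_2$ of
$y_{i'}$. This proves \eqref{eq:order}.

Define $\rho(j)=\max\{i:(k,i)\in C\text{ for some }k\le j\}$ and $\rho(-1)=-1$.
Then $\rho$ is non-decreasing and $\rho(q)=q'$. If $\rho(j)=\rho(j-1)$, match
$j$ with $\rho(j)$. In this case there are $k\le j$ and $i'\le\rho(j)$ with
$(k,\rho(j))\in C$ and $(j,i')\in C$, so $R(x_k,x_j)\le2\delta_2$ by
\eqref{eq:order}. If $\rho(j)>\rho(j-1)$, match $j$ with every
$i\in(\rho(j-1),\rho(j)]$. In this case $(j,\rho(j))\in C$, and $(j',i)\in C$
for some $j'\ge j$, so $R(y_i,y_{\rho(j)})\le2\delta_2$ by \eqref{eq:order}. In
both cases, matched letters are within $2\delta_2+\delta_0\le\delta$ of each
other.
\end{proof}

\section{Proof of Theorem \ref{thm:existence}}\label{sec:proof1}

Fix a gauge controlling $F$. For finite sets
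$\{a,b\}\subseteq S\subseteq V\subseteq F$, the $V$-word $Y$ of $X$ is the walk
on the network $V$, by \ref{R:trace}. Moreover, $\LE(Y)=\LE_V(X)$ and
$\LE_S(Y)=\LE_S(X)$. Theorem \ref{thm:uniform} with $V=S_k\cup S_l$ shows that
$\LE_{S_k}(X)$ is a Cauchy sequence in probability. Since $\W(F)$ is Polish, it
has a limit $\LE(X)$, which is a measurable function of the stopped path.
Interlacing two sequences shows that the limit does not depend on $(S_k)$.
Taking $V=S\cup S_k$ and letting $k\to\infty$, we also obtain
\begin{equation}\label{eq:limit}
  P_a\bigl(\dW(\LE(X),\LE_S(X))>\delta\bigr)\le\delta
\end{equation}
for every finite $\eps$-covering $S\supseteq\{a,b\}$ of $F$, with $\eps$ as in
Theorem \ref{thm:uniform}.

Suppose now that $X$ is continuous. Choose the sets $S_k$ increasing and such
that the convergence holds almost surely. Let $\ell_k$ be the length of the
longest subinterval of $[0,\sigma_b]$ containing no visit to $S_k$. By
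\ref{R:commute}, the waiting time from any fixed rational time to the next visit
to $S_k$ decreases to $0$ almost surely. Hence $\ell_k\to0$ almost surely.

Write $\LE_{S_k}(X)=(y_0,\dots,y_q)$. Let $s_0=0$, and let $s_{j+1}$ be the time
of the first visit to $S_k$ after the last visit to $y_j$ in $[0,\sigma_b]$.
Then $X_{s_j}=y_j$ and $s_q=\sigma_b$. Define $f_k(t)=y_j$ for
$s_j\le t<s_{j+1}$, and $f_k(\sigma_b)=b$. Let $\osc$ be the modulus of
continuity of $X$ on $[0,\sigma_b]$. If $f_k(t)=y_j$ and $f_k(t')=y_l$ with
$j<l$, then $t<s_{j+1}\le s_l\le t'$, and so
\[
  R(f_k(t),f_k(t'))\le R(y_j,y_{j+1})+R(X_{s_{j+1}},X_{s_l})
  \le\osc(\ell_k)+\osc(t'-t).
\]
By the Arzel\`a--Ascoli argument, every subsequence of $(f_k)$ has a further
subsequence converging uniformly to a continuous curve $f$ from $a$ to $b$. Any
such $f$ represents $\LE(X)$.

It remains to show that this curve is simple. Fix $\theta>0$. By Lemma
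\ref{lem:miss}, there are $\eps_n>0$ such that, for each $k$, with probability at
least $1-\theta$ the loop erasure of the $S_k$-word has no
$(\eps_n,1/n)$-near miss for any $n$. With probability at least $1-\theta$, this
happens for infinitely many $k$. Take a limit $f$ along these $k$. If
$t<t'<t''$, $f(t)=f(t'')$ and $R(f(t),f(t'))>1/n$, then the approximating words
eventually have an $(\eps_n,1/n)$-near miss, a contradiction. So $f$ is constant
between any two times at which it takes the same value. It is therefore a
monotone parametrization of a simple arc. Letting $\theta\to0$ completes the
proof. \qed

\section{Proofs of Theorems \ref{thm:convergence} and \ref{thm:ust}}
\label{sec:proof2}

Suppose that Assumption \ref{assum} holds, and fix a gauge controlling $F$ and
all the $F_n$. Let $S=\{y_1,\dots,y_l\}\subseteq F$ contain $a$ and $b$. Choose
$S_n=\{y_1^n,\dots,y_l^n\}\subseteq F_n$ with $y_i^n\to y_i$, where $a_n$ and
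$b_n$ correspond to $a$ and $b$. We call $i$ the \emph{label} of $y_i$ and of
$y_i^n$.

\begin{lem}\label{lem:labels}
If $X_n\to X$ almost surely, then, with probability tending to $1$, the
$S_n$-word of $X_n$ and the $S$-word of $X$ have the same sequence of labels.
\end{lem}

\begin{proof}
Choose $\delta>0$ such that distinct points of $S$, and of $S_n$ for large $n$,
are at distance at least $\delta$. Let $r\le\delta/4$ and consider the closed
balls of radius $r$ around the points of $S$. Put $T_0=0$, and let $T_{j+1}$ be
the first time after $T_j$ at which $X$ is in a ball other than the one
containing $X_{T_j}$. The labels of these balls, up to the first entrance time
$\zeta$ of the ball around $b$, form the \emph{ball word} of $X$. Call $X$
\emph{regular} if, for each $T_j\le\zeta$, it visits the centre of the current
ball during $[T_j,T_{j+1})$. For a regular path, the ball word is the label
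sequence of the $S$-word, and no other ball is visited during
$[\zeta,\sigma_b]$.

By Lemma \ref{lem:escape}, the requirement at $T_j$ fails with conditional
probability at most $\kappa(\delta/2)r$. If $T_j\le\zeta$ and there was no
earlier failure, then the $S$-word has more than $j$ letters. The number of its
letters is the variable $J_\delta$ for the network $S$. By Lemma
\ref{lem:crossings}, $X$ is therefore regular except with probability at most
$Cr$, where $C$ depends only on $\delta$ and the gauge. The same holds for $X_n$
and $S_n$.

By $J_1$ convergence, with probability tending to $1$ there is an increasing
homeomorphism $\lambda$ of $\mathbb R_+$ such that $X'=X_n\circ\lambda$
satisfies $d(X'_t,X_t)\le r/2$ for all $t\le\sigma_b$. Assume also that
$d(y_i^n,y_i)\le r/2$ for all $i$ and that both paths are regular. Let $\zeta'$
and $\sigma'$ be the analogues of $\zeta$ and $\sigma_b$ for $X'$. Up to time
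$\sigma_b$, whenever one path is at a centre, the other is in its ball with the
same label. In particular, $\zeta'\le\sigma_b$ and $\zeta\le\sigma'$.

The letters of the $S$-word other than $b$ are visited before $\zeta$, hence
before $\sigma'$. At those times $X'$ is in the corresponding balls, and by
regularity the times precede $\zeta'$. So the label sequence of $X$ is a
subsequence of the ball word of $X'$, which is the label sequence of $X'$. The
same argument applies with the two paths exchanged, so the sequences are equal.
Let $n\to\infty$ and then $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
By \ref{R:croydon} and the Skorohod representation theorem, it suffices to prove
the last assertion. Fix $\delta>0$ and take $\eps$ from Theorem
\ref{thm:uniform}. Let $S$ be an $\eps/2$-covering of $F$. Then $S_n$ is an
$\eps$-covering of $F_n$ for large $n$. On the event in Lemma \ref{lem:labels},
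\[
  \dW\bigl(\LE_{S_n}(X_n),\LE_S(X)\bigr)\le\max_id(y_i^n,y_i),
\]
and the right-hand side tends to $0$. Applying \eqref{eq:limit} to $X_n$ and to
$X$ gives
\[
  \limsup_{n\to\infty}P\bigl(\dW(\LE(X_n),\LE(X))>3\delta\bigr)\le2\delta.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ust}]
We first show that for each $\delta\in(0,1)$ there is $\eps>0$ with the
following property. Let $V$ be a finite network controlled by the gauge, and let
$S$ be an $\eps$-covering containing distinct vertices $a^1,\dots,a^k,b$. Then
the uniform spanning trees of the networks $V$ and $S$ can be coupled so that,
with probability at least $1-\delta$, their paths from $a^i$ to $b$ are within
$\dW$-distance $\delta$ for all $i$.

Attach a new vertex $\partial$ to $b$ by an edge of conductance
$\lambda=\min\{1,\delta/(2kD)\}$. The new network is controlled by
$(D+1/\lambda,N+1)$. Run the walk $Y$ on it from $b$ until it hits $\partial$.
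By \eqref{eq:three}, it visits all the $a^i$ except with probability at most
$k\lambda D\le\delta/2$.

Without its last letter, $Y$ consists of a geometric number of independent
excursions from $b$ of the walk on $V$. Reverse this word, which preserves its
law, and append infinitely many further independent excursions. The result is a
random walk on $V$ started at $b$, and its trace on $S$ is a random walk on $S$.
By the Aldous--Broder theorem \cite{Aldous,Broder} (see
\cite[Section 4.4]{LP} for weighted networks), the first-entrance edges of these
two walks form uniform spanning trees of $V$ and of $S$. First entrances of the
reversed word are last exits of $Y$. So if $Y$ visits $a^i$, the two tree paths
from $a^i$ to $b$, each followed by $\partial$, are the images under $\LE$ and
$\LE_{S\cup\partial}$ of the part of $Y$ starting at $\sigma_{a^i}$.

By the strong Markov property and Theorem \ref{thm:uniform}, for small $\eps$
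these two words are within distance $\delta$, except with probability at most
$\delta/(2k)$. Since $\partial$ is at distance at least $1$ from $V$, it is then
matched only with itself and can be removed. This proves the property.

Apply it to $S_n\subseteq F_n$, where $S$ is an $\eps/2$-covering of $F$
containing all the marked points, and $S_n$ contains the corresponding points.
By \ref{R:trace}, the conductances on $S_n$ converge to those on $S$. Hence the
joint law of the $k$ tree paths for $S_n$ converges to the one for $S$. The law
for $F_n$ is thus eventually within Prohorov distance $2\delta$ of the law for
$S$. As $\delta$ is arbitrary, the laws for $F_n$ form a Cauchy sequence. Their
limit is also the limit of the laws for $S$ as $S$ becomes dense, so it depends
only on $(F,R)$ and the marked points. A single tree path is a loop-erased
random walk \cite{Wilson}, and Theorem \ref{thm:convergence} identifies the
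marginals.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sierpi\'nski gaskets and carpets}

Brownian motion on the Sierpi\'nski gasket is the process of a resistance space.
Its trace on the level-$n$ vertices is simple random walk on the level-$n$ graph
\cite{Kigami01}. Run it from one corner to another. By Theorem
\ref{thm:existence}, the chronological loop erasures of these embedded walks
converge in probability to a simple arc. Any other choice of finite sets that
become dense gives the same arc. Its law is that of the scaling limit in
\cite{HM,STW}, up to parametrization.

Brownian motion on the planar Sierpi\'nski carpet \cite{BBKT} is also a
diffusion on a resistance space (see \cite[Section 5]{Cao}). It too determines
its chronological loop erasure.

For random recursive gaskets, \cite[Section 8.4]{Noda} verifies almost sure
Gromov--Hausdorff--Prohorov convergence together with the metric-entropy
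condition. Theorem \ref{thm:convergence} then shows that, for almost every
gasket, the walks, their local times and their loop erasures converge jointly.

\subsection{Planar critical percolation}

Consider critical site percolation on the $n\times n$ rhombus of the triangular
lattice with mesh $1/n$. Fix $m\ge1$, and let $F_n$ be the cluster with the
$m$-th largest Euclidean diameter. Let $R_n$ be its effective resistance metric
for unit conductances and $\mu_n$ its counting measure, each divided by a
suitable deterministic constant. Let $\pi_n$ be the inclusion of $F_n$ in the
plane.

\DJ ankovi\'c, Markering, Miller and Yuan \cite[Theorems 1.1 and 1.5]{DMMY}
prove that $(F_n,R_n,\mu_n,\pi_n)$ converges in distribution to
$(F,R,\mu,\pi)$, in the Gromov--Hausdorff--Prohorov topology for spaces with a
continuous map to the plane. The limit is a $\mathrm{CLE}_6$ gasket with its
resistance metric and its non-atomic gasket measure. Its process $X$, the
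$\mathrm{CLE}_6$ Brownian motion, has continuous paths.

Given the spaces, sample $a_n,b_n$ independently from the normalized measure
$\mu_n$, and $a,b$ independently from the normalized measure $\mu$.

\begin{cor}
Jointly with the convergence of the clusters,
\[
  \bigl(\pi_n(X_n),\pi_n(\LE(X_n))\bigr)\xrightarrow{\ \mathrm d\ }
  \bigl(\pi(X),\pi(\LE(X))\bigr),
\]
where the second coordinate converges for the Fr\'echet distance in the plane.
The curve $\LE(X)$ is a simple arc in $F$ and, given the gasket, a measurable
function of the $\mathrm{CLE}_6$ Brownian path from $a$ to $b$. The paths joining
finitely many sampled sites to $b_n$ in the uniform spanning tree of the cluster
also converge jointly in distribution.
\end{cor}

\begin{proof}
By the Skorohod representation theorem, we may assume that the spaces converge
almost surely. Embed them in a common compact space so that the sets and the
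measures converge, and so that $\pi_n(x_n)\to\pi(x)$ whenever $x_n\to x$. The
sampled points can be coupled to converge to distinct limits. Then Assumption
\ref{assum} holds, and Theorems \ref{thm:existence}, \ref{thm:convergence} and
\ref{thm:ust} apply. By compactness, $\pi_n(x_n)$ and $\pi(x)$ are uniformly
close when $n$ is large and $d(x_n,x)$ is small. These maps therefore preserve
convergence in the $J_1$ topology and in $\dW$. So the conditional laws given
the spaces converge almost surely, and bounded convergence gives the result.
\end{proof}

\end{document}
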